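# Newton polygons and simplest equations of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Newton polygon method expresses solutions of a nonlinear differential equation through solutions of a simplest equation of lower order. We determine which simplest equations can occur, without restricting their order, degree or coefficients. The equations studied have a polygon whose upper edge carries only the monomials $y^{(n)}$ and $y^m$, with $n\ge3$. The terms below the edge are arbitrary and may have variable coefficients. Under a condition on the pair $(n,m)$, every simplest equation reduces to one of finitely many first-order equations or, for even $n$, to an energy relation. The condition holds for all $m$ if $n=3$ or $4$, and for all but finitely many $m$ for every other $n$. For odd $n$, all algebraic transformations between the remaining solutions are affine. The results apply, at all values of the parameters, to the generalized Kuramoto–Sivashinsky equation and to the sixth-order equation of turbulence theory.

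## 1. Introduction

A nonintegrable equation may have particular solutions that satisfy an equation of lower order, and most exact solutions are found in this way. The simplest equation method [1] starts from a guess for the lower-order equation. Kudryashov and Demina [2] replaced the guess by a construction with Newton polygons. Their examples include simplest equations of orders one, two and three, some with variable coefficients. The construction produces solutions but does not show that none has been missed.

Later work proved completeness under extra assumptions. Eremenko [3] found all meromorphic travelling waves of the Kuramoto–Sivashinsky equation, and his approach was developed in [4, 5]; see the survey [6]. The classification of meromorphic solutions of $P(y,y^{(n)})=0$ was recently finished [7, 8, 9]. Subequations that are autonomous and of first order can be found from Laurent or Puiseux series [10, 11].

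These results leave open whether there are multivalued solutions coming from simplest equations of orders $2,\dots,n-1$, or from simplest equations with unknown variable coefficients. This is Painlevé's irreducibility problem. It has been solved for the Painlevé equations, beginning with [12, 13], for several other special families listed in [14], and for generic equations [14, 15]. Theorems on generic equations say nothing about a given model at given parameter values.

In this paper we solve the problem for equations $y^{(n)}=cy^m+\cdots$, where the dots stand for arbitrary terms below the edge of the Newton polygon. The only hypothesis is that the pair $(n,m)$ is *regular*, a decidable condition on the Galois group of one explicit polynomial. We prove the following.

- A simplest equation reduces to first order or, for even $n$, to an energy relation of order $n-1$ (Theorem 4.1, the main result).
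- For each $n\ge3$, all but finitely many $m$ give regular pairs (Theorem 5.1).
- The first-order equations form a finite list. For odd $n$, a solution that is not algebraic over the coefficients and satisfies none of them cannot be obtained by solving any succession of lower-order or linear equations (Theorems 6.2 and 6.3).
- For odd $n$, algebraic transformations between such solutions are affine (Theorem 7.1).

To our knowledge, the exclusion of all intermediate orders is new even for the sixth-order equation studied in [2].

Several ideas are borrowed. Passing to terms of highest weight comes from the irreducibility proofs [12, 13]. Excluding invariant varieties by means of separatrices, residues and conjugation follows the work on foliations without algebraic solutions [16, 17, 18]. Lemma 3.2 is Bott's vanishing argument [19].

Section 2 fixes the notation and describes the method. Section 3 treats the truncated equation, and Section 4 the full one. Regular pairs, first-order equations and transformations occupy Sections 5, 6 and 7. The two evolution equations are treated in Sections 8 and 9.

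## 2. Method applied

Let $k\supset\mathbb C$ be an algebraically closed differential field, for example $\mathbb C$ or the field of algebraic functions of $z$. Write $y_j=y^{(j)}$ and consider the polynomial equation over $k$

$$y_n=c\,y_0^m+F(y_0,\dots,y_{n-1}),\qquad n\ge3,\quad m\ge2,\quad c\ne0. \tag{2.1}$$

A monomial of degree $\mu$ with $\nu$ differentiations in total is drawn as the point $(-\nu,\mu)$. In contrast with [2], a coefficient depending on $z$ does not shift the point. Put

$$p=\frac{n}{m-1},\qquad N=2p+n,$$

and let $q$ be the denominator of $p$. The *weight* of the monomial is $p\mu+\nu$.

We assume that all points of $F$ lie strictly below the line through $(-n,1)$ and $(0,m)$. Equivalently, $F$ has weight less than $p+n=mp$. In particular, its monomials have $\mu<m$ and $\nu<n$. Rescaling $y$ preserves this assumption, so we take $c=(p)_n$, where $(x)_j=x(x+1)\cdots(x+j-1)$.

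For a differential field $K\supset k$, let $K\langle y\rangle$ be the field generated by $y$ and its derivatives, and put

$$\operatorname{ord}(y/K)=\operatorname{trdeg}_K K\langle y\rangle .$$

This is the least order of an algebraic differential equation over $K$ satisfied by $y$. Suppose $y$ is an algebraic function of $Y,Y',\dots$, where $Y$ solves a simplest equation of order $l$, and all coefficients lie in $K$. Then $\operatorname{ord}(y/K)\le l$. So statements about $\operatorname{ord}(y/K)$ for all $K$ cover all simplest equations and all substitutions at once. Order zero means that $y$ is already algebraic over the coefficients.

The *Fuchs indices* of (2.1) are the roots of

$$\Phi(r)=(p-r)_n-(p+1)_n\in\mathbb Q[r]. \tag{2.2}$$

Note that $(p+1)_n=mc$. For even $n$ the indices are permuted by $r\mapsto r^*=N-1-r$.

**Lemma 2.1.** *The indices are simple and nonzero. The only real ones are $-1$ and, for even $n$, the number $N$. Every index satisfies*

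$$\operatorname{Re}\frac1r<\frac1{2p+2}. \tag{2.3}$$

*Proof.* All critical points of $(x)_n$ lie in $[1-n,0]$. On this interval $|(x)_n|\le(n-1)!<(p+1)_n$. Hence the indices are simple, and the real ones are found by monotonicity outside the interval.

If $r=0$ or (2.3) fails, then $|r-p-1|\le p+1$, so $|p+j-r|\le p+1+|j-1|$. Since $n\ge3$, this gives
$$|(p-r)_n|\le(p+2)\,(p+1)_{n-1}<(p+1)_n ,$$
and $r$ is not an index. ∎

**Definition.** The pair $(n,m)$ is *regular* in each of the following cases:

1. $n=3$ or $n=4$;
2. $n\ge5$ is odd, and the Galois group of $\Phi$ over $\mathbb Q$ is doubly transitive on the nonreal indices;
3. $n\ge6$ is even, $m\ge8$, and this group contains every permutation of the nonreal indices that commutes with $r\mapsto r^*$.

For even $n$ we also need the energy of the truncated equation $y_n=cy_0^m$. It has weight $N$ and equals

$$H=H_2-\frac{c\,y_0^{m+1}}{m+1},\qquad H_2=\frac12\sum_{j=1}^{n-1}(-1)^{j-1}y_jy_{n-j}. \tag{2.4}$$

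The method has four steps.

*Step 1.* Draw the Newton polygon and check that its upper edge carries only $y_n$ and $y_0^m$.

*Step 2.* Check that the pair $(n,m)$ is regular.

*Step 3.* Find the first-order simplest equations. For odd $n$ they have the form (6.1).

*Step 4.* For even $n$, also look for a simplest equation of the form (4.1).

The theorems below show that nothing else has to be tried.

*Remark 1.* Some restriction on the edge is necessary. The equation $w'''-w'^2-w^2w'-C_0w=0$ of [2] has three points on its edge, and it has a second-order simplest equation.

*Remark 2.* Step 2 does not involve $F$. One check serves for all parameter values, variable coefficients and forcing terms.

## 3. Invariant cones of the truncated equation

The truncated equation and its scaling symmetry are the vector fields

$$X=\sum_{j=0}^{n-2}y_{j+1}\partial_j+cy_0^m\partial_{n-1},\qquad E=\sum_{j=0}^{n-1}(p+j)y_j\partial_j$$

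on $\mathbb C^n$, where $\partial_j=\partial/\partial y_j$. The field $qE$ generates an action of $\mathbb C^*$, and $X$ raises weights by one. Both fields are preserved by the maps $y\mapsto\omega y$ with $\omega^{m-1}=1$.

A *cone* is an irreducible algebraic subvariety tangent to $E$ and $X$. We use the standard fact that the components and the singular locus of an invariant algebraic set are invariant [20].

Away from the origin, $E$ and $X$ are proportional exactly on the $\mathbb C^*$-orbits of the points $\omega s$, where $s=((p)_j)_{0\le j<n}$. We call these the *pole orbits*. The field $E-X$ vanishes at $s$. Direct substitution shows that, for each index $r$, its linear part has the eigenvector $v_r=((p-r)_j)_{0\le j<n}$ with eigenvalue $r$. The vector $v_{-1}$ is proportional to $E(s)$.

The field

$$\xi=fE-X,\qquad f=y_1/p,$$

is tangent to the hyperplane $\Sigma=\{y_0=1\}$, and $f(s)=1$. It vanishes at $s$, and its linear part there agrees with that of $E-X$ modulo $v_{-1}$. Its eigenvalues on $\Sigma$ therefore form the set $S$ of indices other than $-1$.

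**Theorem 3.1.** *For all $n\ge3$ and $m\ge2$ there is no cone of dimension two.*

*Proof.* Let $V$ be such a cone. The polynomial $W=py_0y_2-(p+1)y_1^2$ has weight $2p+2$ and vanishes on the pole orbits. It does not vanish identically on $V$, because the solutions of $W=0$ are constants and multiples of $(z-z_0)^{-p}$.

Let $\eta$ be the rational 1-form on $V$ with $\eta(E)=1$ and $\eta(X)=0$. The form

$$\theta=\frac{dW}{W}-(2p+2)\,\eta$$

is $\mathbb C^*$-invariant and vanishes on $E$. Thus it descends to the normalization $C$ of the projective curve $(V\setminus0)/\mathbb C^*$. After a ramified covering, a neighbourhood of any point of $C$ lifts to an arc $y(\tau)$ in $V\setminus0$. The residue of $\theta$ on the arc is a positive multiple of its residue on $C$.

If $y(0)$ is not on a pole orbit, then $\eta$ is the restriction of a form holomorphic near $y(0)$. The residue is then $\operatorname{ord}_\tau W\ge0$.

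If $y(0)$ is on a pole orbit, the symmetries allow us to assume that the arc lies in $\Sigma$ and that $y(\tau)=s+v\tau^l+\cdots$ with $v\ne0$. The arc is tangent to $\xi$. Comparing lowest terms shows that $v$ is an eigenvector with some eigenvalue $r\in S$, and that $\xi=(r\tau/l+\cdots)\,d/d\tau$ on the arc. Since $\eta(\xi)=f$, the residue of $\eta$ is $l/r$. Also $\operatorname{ord}_\tau W\ge l$. By (2.3),

$$\operatorname{Re}\operatorname{res}\theta\ge l\left(1-(2p+2)\operatorname{Re}\frac1r\right)>0 .$$

So every residue has nonnegative real part. Since $\dim V=2$, the polynomial $W$ has a zero on $V\setminus0$, and there the real part is positive. This contradicts the residue theorem. ∎

**Lemma 3.2.** *Every cone of positive dimension contains a pole orbit.*

*Proof.* Let $V$ be a counterexample of least dimension. Then $U=V\setminus0$ is smooth, and $E$ and $X$ are independent at each of its points. The quotient $M=U/\mathbb C^*$ is a compact orbifold of dimension $e\ge1$.

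By a partition of unity, choose a smooth invariant $(1,0)$-form $\eta$ on $U$ with $\eta(E)=1$ and $\eta(X)=0$. The form $\bar\partial\eta$ descends to $M$. Its Dolbeault class is a nonzero multiple of the Chern class of the ample orbifold line bundle $\mathcal O(1)$, so $\int_M(\bar\partial\eta)^e\ne0$. But $\iota_X\bar\partial\eta=-\bar\partial(\eta(X))=0$, which forces $(\bar\partial\eta)^e=0$. ∎

**Theorem 3.3.** *Let $(n,m)$ be regular. The only cones of dimension greater than one are $\mathbb C^n$ and, for even $n$, the hypersurface $H=0$.*

*Proof.* For $n=3$ this is Theorem 3.1. For $n=4$, any other three-dimensional cone would meet $H=0$ in a two-dimensional cone. Let $n\ge5$, and let $V$ be a cone of dimension at least three. By Lemma 3.2 we may assume that $s\in V$.

**(a) Relations among the indices.** Let $r\in S$ and let $l\ge1$ be an integer, with $l=1$ if $r=N$. We claim that for nonnegative integers $\alpha_\rho$,

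$$\sum_{\rho\in S}\alpha_\rho\,\rho=lr\quad\Longrightarrow\quad \alpha_r=l\ \text{ and }\ \alpha_\rho=0\ \text{ for }\rho\ne r. \tag{3.1}$$

Let $n$ be odd. The rational linear relations among the elements of $S$ form a Galois submodule of $\mathbb Q^S$. By double transitivity, $\mathbb Q^S$ is the sum of two nonisomorphic irreducible modules: the constant vectors and the vectors with zero sum. Neither consists of relations, because the indices are distinct and the sum of $S$ is $np+n(n-1)/2+1\neq0$. Thus $S$ is linearly independent over $\mathbb Q$.

Let $n$ be even, and write the nonreal indices as $(N-1)/2\pm\lambda_i$. The Galois group changes the sign of each $\lambda_i$ separately, so $1$ and the $\lambda_i$ are linearly independent over $\mathbb Q$. If $r\ne N$, the irrational parts in (3.1) give $\alpha_r-\alpha_{r^*}=l$. The rational parts are all positive, so there is no room for further terms. If $r=N$, the irrational parts give $\alpha_\rho=\alpha_{\rho^*}$ for nonreal $\rho$. Then $N=a(N-1)+\alpha_NN$ with an integer $a\ge0$, and $a=0$ because $N>2$.

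**(b) The cone contains a separatrix.** By (3.1) with $l=1$, the field $\xi$ has no resonances. Poincaré's theorem gives formal coordinates $x_\rho$ on $\Sigma$ at $s$ in which

$$\xi=\sum_{\rho\in S}\rho\,x_\rho\frac{\partial}{\partial x_\rho}.$$

A $\xi$-stable ideal of $\mathbb C[[x]]$ contains the eigencomponents of each of its elements. This is clear modulo any power of the maximal ideal, and ideals of $\mathbb C[[x]]$ are closed.

Apply this to the ideal of $V\cap\Sigma$, and let $r$ be nonreal. If the ideal does not vanish on the $x_r$-axis, then by (3.1) it contains a power of $x_r$. This cannot happen for all nonreal $r$, since $V\cap\Sigma$ has dimension at least two at $s$. Fix a nonreal $r$ whose axis lies in $V$.

Let $\mathfrak p$ be the prime ideal of polynomials on $\Sigma$ that vanish on this axis, and let $Z$ be its zero set. The closure $V_r$ of $\mathbb C^*Z$ is a cone contained in $V$. It suffices to show that $V_r$ is $\mathbb C^n$ or $\{H=0\}$.

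**(c) The codimension of $V_r$.** Let $J$ be the set of $\rho\ne r$ such that some element of $\mathfrak p$ contains a monomial $x_r^lx_\rho$ with $l\ge0$. Restrict the differentials of the elements of $\mathfrak p$ to the axis. By the Jacobian criterion at the generic point of $Z$, their span over $\mathbb C((x_r))$ has dimension $\operatorname{codim}V_r$.

By (3.1), the monomials $x_r^lx_\rho$ with $\rho\ne r$ have pairwise different eigenvalues. Taking eigencomponents in $\mathfrak p\,\mathbb C[[x]]$, we see that the span has the basis $dx_\rho$, $\rho\in J$. Hence

$$\operatorname{codim}V_r=|J|.$$

Both $\xi$ and $s$ are defined over $\mathbb Q$. By (3.1), an automorphism $\sigma$ of $\mathbb C$ therefore sends $x_\rho$ to a multiple of $x_{\sigma\rho}$. If $\sigma r=r$, it preserves $\mathfrak p$ and $J$. So $J$ is a union of orbits of the stabilizer of $r$ in the Galois group. Theorem 3.1 excludes $J=S\setminus\{r\}$.

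For odd $n$, the stabilizer is transitive on $S\setminus\{r\}$. Thus $J$ is empty and $V_r=\mathbb C^n$.

For even $n$, we have $\xi H=NfH$ and $dH(s)\ne0$ on $\Sigma$. By (3.1), $H$ and $x_N$ generate the same ideal of $\mathbb C[[x]]$. Hence $N\in J$ and $V_r\subset\{H=0\}$. The orbits of the stabilizer on $S\setminus\{r\}$ are $\{N\}$, $\{r^*\}$ and the set $T$ of the remaining indices. If $J=\{N\}$, we are done. Two cases are left.

**(d) The case $J=\{N\}\cup T$.** Here $\dim V_r=3$. The symplectic form

$$\Omega=\sum_{j=0}^{n/2-1}(-1)^j\,dy_j\wedge dy_{n-1-j}$$

has weight $N-1$ and satisfies $\iota_X\Omega=dH$. Its Lie derivative along $E-X$ is therefore $(N-1)\Omega$. It follows that $\Omega(v_\rho,v_{\rho'})\ne0$ exactly when $\rho'=\rho^*$. Along the axis, the tangent space of $Z$ is spanned by $\partial/\partial x_r$ and $\partial/\partial x_{r^*}$. At $s$ these are nonzero multiples of $v_r$ and $v_{r^*}$ modulo $v_{-1}$. So $\Omega$ does not vanish identically on $V_r$.

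The points where $V_r$ is singular or $\Omega|_{V_r}$ vanishes form a proper invariant algebraic subset. By Theorem 3.1 its dimension is at most one. Outside it, $X$ spans the kernel of $\Omega|_{V_r}$, so on $V_r$

$$\iota_X(dy_0\wedge dy_1\wedge dy_2)=g\,\Omega$$

with a regular function $g$. As the subset has codimension at least two, $g$ is integral over $\mathbb C[V_r]$ and hence bounded near the origin. Its weight is $3p+4-(N-1)=p+5-n$, which is negative for $n\ge6$ and $m\ge8$. Thus $g=0$.

Consequently $y_0,y_1,y_2$ are algebraically dependent on $V_r$. Applying $X$ repeatedly to a relation of least order and degree gives $\dim V_r\le2$, a contradiction.

**(e) The case $J=\{N,r^*\}$.** Here $V_r$ is a hypersurface in $\{H=0\}$. In the ring $A=\mathbb C[y_0,\dots,y_{n-1}]/(H)$ the element $y_1$ is prime, and $A[1/y_1]$ is a localization of a polynomial ring. By Nagata's criterion, $A$ is factorial.

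Let $G\in A$ generate the ideal of $\bigcup_\omega\omega V_r$. It is homogeneous of some weight $w$, and each map $y\mapsto\omega y$ multiplies it by a constant. The element $XG/G\in A$ has weight one and is invariant under these maps. The only possible monomial of weight one is $y_0^{(m-1)/n}$, which is not invariant. Hence $XG=0$ in $A$.

The coefficient of $dx_{r^*}$ in $dG$ along the axis is a nonzero series in $x_r$, of some order $l$. The identity $\xi G=wfG$ gives $lr+r^*=w$. Since $r$ is nonreal, $l=1$ and $w=N-1$. As $w<N$, we may regard $G$ as a polynomial, and $XG=bH$ with $b\in\mathbb C$.

Each monomial of $G$ has $p\mu+\nu=2p+n-1$, so $\mu\ge2$ and $\nu<n$. The degrees $\mu$ are congruent modulo $m-1$, so the numbers $\nu$ are congruent modulo $n$. Thus all monomials of $G$ have the same degree.

Now separate the two degrees in $XG=bH$, and let $G'$ denote the total derivative. If $b=0$, we get $\partial_{n-1}G=0$ and $G'=0$, which is impossible. If $b\ne0$, we get $\partial_{n-1}G=-by_0/(m+1)$ and

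$$G'=b\left(H_2-\frac{y_0y_n}{m+1}\right).$$

Modulo total derivatives, $y_jy_{n-j}\equiv(-1)^jy_0y_n$. The right side is therefore congruent to $-b\left(\frac{n-1}2+\frac1{m+1}\right)y_0y_n$, and so to a nonzero multiple of $y_{n/2}^2$. This is not a total derivative, and the last case is excluded. ∎

## 4. Orders of the simplest equations

We return to the full equation.

**Theorem 4.1.** *Let $y$ be a solution of (2.1), and let $K\supset k$ be any differential field. Then $\operatorname{ord}(y/K)\ne2$. If $(n,m)$ is regular, then*

$$\operatorname{ord}(y/K)\in\{0,1,n\}\quad(n\text{ odd}),\qquad \operatorname{ord}(y/K)\in\{0,1,n-1,n\}\quad(n\text{ even}).$$

*When the order is $n-1$, the solution satisfies an equation*

$$H+(\text{terms of weight less than }N)=0 \tag{4.1}$$

*with coefficients algebraic over $K$.*

*Proof.* We may assume that $K$ is algebraically closed. Let $\partial$ be its derivation. Equation (2.1) defines the derivation $D=\partial+X+F\partial_{n-1}$ of $K[y_0,\dots,y_{n-1}]$. It raises weights by at most one, and its part of weight one is $X$.

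The polynomials vanishing at $y$ form a $D$-stable prime ideal $\mathfrak P$ of dimension $d=\operatorname{ord}(y/K)$. Their forms of highest weight generate an $X$-stable ideal with the same Hilbert function, and so of the same dimension. This ideal is defined over a finitely generated extension of $\mathbb Q$, which embeds in $\mathbb C$. The components of its zero set are cones, and one of them has dimension $d$. Theorems 3.1 and 3.3 give the stated values of $d$.

Let $d=n-1$. Then $\mathfrak P=(Q)$, and we can normalize $Q$ so that its highest form is $H^l$. We must show that $l=1$. Suppose $l\ge2$, and let $G$ be the polynomial part of the expansion of $Q^{1/l}$ in decreasing powers of $y_0$ (the approximate root of $Q$). Its highest form is $H$, and

$$Q=G^l+a_2G^{l-2}+\dots+a_l .$$

Here the $a_i$ are *reduced*, meaning of degree at most $m$ in $y_0$, and $a_l\neq0$. Put $w=\max_i\operatorname{wt}(a_i)/i$, so that $0\le w<N$. Write $DG=\Lambda G+R$ with $R$ reduced. Since $XH=0$, the weight of $\Lambda$ is less than one.

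Give a sum $\sum b_iG^i$ with reduced $b_i$ the new weight $\max_i(\operatorname{wt}b_i+iw)$. The associated graded ring is the domain $A[g]$, where now $A=K[y_0,\dots,y_{n-1}]/(H)$ and $g$ is the class of $G$. The derivation $D$ raises the new weight by at most $\max(1,\operatorname{wt}R-w)$. Its part of that weight is

$$\bar D=\epsilon X+\bar R\,\partial_g,$$

where $\epsilon\in\{0,1\}$ and $\bar R\in A$ are not both zero.

The highest form $\bar Q=g^l+\bar a_2g^{l-2}+\cdots$ divides $\bar D\bar Q$, which has lower degree in $g$. Thus $\bar D\bar Q=0$. The coefficient of $g^{l-1}$ gives $\bar R=0$, so $\epsilon=1$ and $X\bar a_i=0$ for all $i$.

If $w>0$, a nonzero $\bar a_i$ cuts out a cone of dimension $n-2$ in $\{H=0\}$, contrary to Theorem 3.3. If $w=0$, all $a_i$ lie in $K$, and $Q$ is reducible. Hence $l=1$. ∎

## 5. Regular pairs

We now show that the hypothesis of Theorem 4.1 fails only exceptionally. We use Siegel's theorem [21] in the way that is classical for Hilbert's irreducibility theorem. It states that a nonconstant rational function on a geometrically irreducible smooth projective curve over $\mathbb Q$ can take integer values at infinitely many rational points only if the curve has genus zero and the function has at most two distinct poles.

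**Theorem 5.1.** *For each $n\ge3$, the pair $(n,m)$ is regular for all but finitely many $m$.*

*Proof.* Let $n\ge5$ and $g(x)=(x)_n$. There is one simple critical point between any two consecutive zeros of $g$. Since $g(x-1)/g(x)=(x-1)/(x+n-1)$, the moduli of the critical values decrease strictly towards the middle of $[1-n,0]$.

For odd $n$, the polynomial $g$ is odd about the midpoint, so its critical values are distinct. Its monodromy group is transitive and generated by transpositions, hence symmetric.

For even $n$, the roots of $g(x)=\text{const}$ form $n/2$ symmetric pairs. The middle critical value swaps the members of one pair. Each other critical value gives an involution exchanging two pairs. The monodromy group therefore consists of all permutations that respect the pairing.

The Galois group $\mathcal G$ of $g(x)-g(u)$ over $\mathbb C(u)$ is the stabilizer of one root. It is the full symmetric group on $n-1$ roots for odd $n$, and the full group of signed permutations of $n/2-1$ pairs for even $n$. Being as large as possible, it is also the group over $\mathbb Q(u)$. Let $\mathcal X$ be the corresponding cover of the $u$-line.

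The specialization $u=p+1$ gives $\Phi$, with $x=p-r$. Suppose its group is a proper subgroup $\mathcal G_0$. Then $\mathcal X/\mathcal G_0$ has a rational point where the function $1+n/(u-1)$ takes the integer value $m$. The number $g(1)=n!$ is not a critical value, so this function has $[\mathcal G:\mathcal G_0]$ distinct poles. If the index is at least three, Siegel's theorem leaves finitely many $m$.

If the index is two, it suffices to show that the double cover has at least four branch points, for then its genus is positive. Consider the noncritical points $u$ at which $g(u)$ is a critical value.

- For odd $n$ there are $(n-1)(n-2)$ of them, and the local monodromy at each is a transposition.
- For even $n$, there are $n-2$ at which it swaps the members of one pair, and $(n-2)(n-4)/2$ at which it exchanges two pairs.

Each of these numbers is at least four. The corresponding conjugacy classes generate $\mathcal G$, so one of them lies outside $\mathcal G_0$, and the double cover branches at all points of that type.

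Since $\mathcal G$ has finitely many subgroups, the Galois group of $\Phi$ is $\mathcal G$ for all but finitely many $m$. ∎

## 6. Simplest equations of the first order

Theorem 4.1 allows first-order equations over an arbitrary field $K$. We show that their coefficients can be taken in $k$. For an algebraically closed differential field $K\supset k$, give $K((t^{1/e}))$ the derivation $D=\partial+d/dt$, where $\partial$ acts on the coefficients.

**Lemma 6.1.** *Let $y\in K((t^{1/e}))$ satisfy (2.1).*

*(a) If $y$ has no negative powers, then it has only integer powers.*

*(b) Otherwise $y=at^{-p}+\cdots$ with $a^{m-1}=(-1)^n$. For odd $n$, the series is determined by $a$ and lies in $k((t^{1/q}))$. For even $n$, it equals $Y_a(\hat h;t)$ with $\hat h\in K[[t]]$ and $D\hat h=0$. Here $Y_a(h;t)\in k[h]((t^{1/q}))$ depends only on $a$, and its coefficient of $t^{\rho-p}$ has degree at most $\rho/N$ in $h$.*

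*Proof.* (a) If $\alpha$ is the least fractional exponent, then $y_n$ contains $t^{\alpha-n}$. On the right side of (2.1), a monomial has no fractional exponent below $\alpha-\nu$, and $\nu<n$.

(b) If the order of the pole exceeds $p$, nothing cancels $y_0^m$. If it is less than $p$, nothing cancels $y_n$. So $y=\sum a_\rho t^{\rho-p}$, and $a=a_0$ satisfies $a^{m-1}=(-1)^n$. For $\rho>0$, the equation expresses $\Phi(\rho)a_\rho$ through earlier coefficients and their derivatives. By Lemma 2.1, all coefficients are determined except $a_N$ for even $n$.

For even $n$, run the recursion with a constant indeterminate $h$ in place of $a_N$. This defines $Y_a$, and the degree bound follows by induction. The series $\hat h=\sum_j\partial^j(a_N)(-t)^j/j!$ satisfies $D\hat h=0$. Thus $Y_a(\hat h;t)$ is a solution with the same $a$ and $a_N$ as $y$, and the two coincide. ∎

**Theorem 6.2.** *For every equation (2.1) there is a finite, possibly empty, list of irreducible first-order equations over $k$ with the following property. Any solution that has order one over some $K\supset k$ satisfies an equation of the list. For odd $n$ these equations have the form*

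$$y'^{\,l}+\sum_{j<l}b_j(y)\,y'^{\,j}=0,\qquad b_j\in k[y],\quad \deg b_j\le(l-j)\frac{p+1}{p}, \tag{6.1}$$

*and the sum of their degrees $l$ is at most $n$.*

*Proof.* Let $\operatorname{ord}(y/K)=1$, with $K$ algebraically closed. Consider a place of $K\langle y\rangle$ at which some $y_j$ has a pole, and let $\tau$ be a local parameter. On $K((\tau))$ we have $D=\partial+(D\tau)\,d/d\tau$.

If $D\tau$ vanished at the place, $D$ would not increase pole orders. Then $y$ would have a pole and nothing would cancel $y^m$. So $D\tau$ has order $1-e$ with $e\ge1$. Solving $Dt=1$ term by term gives a series $t$ of order $e$. The completion is thus $K((t^{1/e}))$, and $y$ is one of the series of Lemma 6.1(b).

Let $Q\in k[y_0,\dots,y_{n-1}]$ have weight at most $w$. Require that, on each of the finitely many series of Lemma 6.1(b), it have only positive powers of $t$, identically in $h$ when $n$ is even. These are $O(w^2)$ linear conditions over $k$. If they hold, then $Q(y)$ has no poles and has a zero, so $Q(y)=0$.

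Let $I$ be the ideal of polynomials over $k$ that vanish at all solutions having order one over some field. The conditions above depend on neither $y$ nor $K$, so $\dim I\le2$. The minimal primes of $I$ are $D$-stable, and each is therefore the ideal of a solution. By Theorem 4.1 none has dimension two. So the zero set of $I$ has dimension at most one, and its finitely many curves give the list.

Let $n$ be odd, and consider one of these curves. At each pole of $y$ we have $e=q$, since $y$ and its derivatives generate the function field. The pole has order $pq$, and the $q$ choices of $t^{1/q}$ give $q$ values of $a$. A value of $a$ determines the series, hence both the curve and the place. The degrees $l$ of the function $y$ on all the curves therefore add up to at most $p(m-1)=n$.

Finally, $y'$ has poles only where $y$ does, and there it grows like $y^{(p+1)/p}$. Its minimal polynomial over $k(y)$ thus has the form (6.1). ∎

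For constant coefficients, the construction of first-order equations from such series is known [10, 11]. The polygon of (6.1) lies in a triangle whose upper edge is parallel to that of (2.1), as the rule of [2] prescribes.

Call a solution *reducible* if it lies in a field obtained from $k$ by finitely many steps of the following kinds:

- an algebraic extension;
- adjoining a solution of a linear differential equation of any order;
- adjoining a solution of an algebraic differential equation of order less than $n$ (less than $n-1$ if $n$ is even).

At each step the coefficients may be any functions already obtained. This covers quadratures, and also elementary, elliptic, hypergeometric and Painlevé functions and their compositions.

**Theorem 6.3.** *Let $(n,m)$ be regular. A solution of (2.1) is reducible if and only if it belongs to $k$ or satisfies an equation of the list in Theorem 6.2.*

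*Proof.* Sufficiency is clear. Let $y\notin k$ be reducible, and take the step $K\subset K'$ at which $y$ becomes algebraic. If the step is of the third kind, then $0<\operatorname{ord}(y/K)\le\operatorname{trdeg}_KK'$, and the order is one by Theorem 4.1.

If the step is linear, we may take the equation homogeneous. Adjoin to $K$ a fundamental matrix for it whose entries are algebraically independent over $K'$. Then $y$ remains transcendental, but becomes algebraic after finitely many constants are adjoined. Adjoining them one at a time, we reach a field over which $y$ has order one. In both cases Theorem 6.2 applies. ∎

In the language of [14], an equation (2.1) with odd $n$ and regular $(n,m)$ is strongly minimal exactly when its list is empty.

## 7. Transformations between solutions

Newton polygons are also used in [2] to find transformations between equations of the same order, such as the Miura map. For odd $n$ we can describe all such transformations within our class.

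**Theorem 7.1.** *Let $y$ and $Y$ solve equations of the form (2.1) over $k$, with regular pairs $(n,m)$ and $(\tilde n,\tilde m)$, where $n$ and $\tilde n$ are odd. Suppose that neither solution is reducible, and that $y,\dots,y^{(n-1)},Y,\dots,Y^{(\tilde n-1)}$ are algebraically dependent over $k$. Then $(n,m)=(\tilde n,\tilde m)$ and $Y=ay+b$ with $a,b\in k$.*

*Proof.* Both solutions have full order over $k$. The order of $Y$ over $k\langle y\rangle$ is less than $\tilde n$, so it is zero by Theorems 4.1 and 6.2. The same holds with the roles exchanged. Thus $n=\tilde n$, and $L=k\langle y,Y\rangle$ is finite over both $k\langle y\rangle$ and $k\langle Y\rangle$.

Let $Q\in k[y_0,\dots,y_{n-1}]$ be irreducible. It does not divide $DQ$, since no solution has order $n-1$. The completed local ring at $Q$ therefore has a parameter $t$ with $Dt=1$, and the kernel of $D$ is a copy of the residue field. Extend the derivation of $k$ to the residue field, and replace each element by its Taylor series in $t$. This gives a $D$-stable coefficient field $\kappa\supset k$.

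Each place of $L$ over $Q$ now embeds $L$ in some $\bar\kappa((t^{1/e}))$. If $Y$ had a pole there, all its coefficients would lie in $k$ by Lemma 6.1(b). The residue field of $L$ would then be $k$, although it contains the function field of $\{Q=0\}$. So $Y\in\bar\kappa[[t]]$ by Lemma 6.1(a).

Hence $L$ is unramified over every hypersurface of affine space, and $Y$ has no pole on any of them. By purity of the branch locus and simple connectedness of affine space, $L=k\langle y\rangle$, and $Y$ is a nonconstant polynomial in $y_0,\dots,y_{n-1}$.

Its weight $w$ is at least $p$, and $Y^{(j)}$ has weight at most $w+j$. If $w$ exceeded $\tilde p=n/(\tilde m-1)$, nothing would cancel $Y^{\tilde m}$ in the equation for $Y$. So $p\le w\le\tilde p$. By symmetry $\tilde p\le p$. Therefore $m=\tilde m$ and $w=p$, which means that $Y=ay+b$. ∎

## 8. Exact solutions of the generalized Kuramoto–Sivashinsky equation

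Travelling waves of $u_t+\alpha u^{m-1}u_x+u_{xx}+\sigma u_{xxx}+u_{xxxx}=0$ satisfy

$$y'''+\sigma y''+y'-C_0y+\frac{\alpha}{m}y^m+C_1=0,\qquad \alpha\ne0. \tag{8.1}$$

Our $m$ is $m+1$ in the notation of [2].

**Theorem 8.1.** *Let $m\ge2$ be an integer and let the other parameters be arbitrary. Every reducible solution of (8.1) is constant or satisfies an autonomous equation (6.1) with $l\le3$. For $m=2$ and $m=4$ it is elliptic, rational in an exponential, or rational.*

*Proof.* The pair $(3,m)$ is regular, so Theorems 6.2 and 6.3 apply with $k=\mathbb C$.

For $m=2$ and $m=4$ the number $p$ is an integer. Regard $D$ as a rational vector field on the compact curve with function field $\mathbb C\langle y\rangle$. At a point where it has order $1-e\le0$, the completion is $\mathbb C((t^{1/e}))$. By Lemma 6.1, $y$ has only integer powers of $t$, so $e=1$. Thus $D$ is holomorphic and nonzero. The curve has genus zero or one, and $y$ is a rational function on it evaluated along the flow of $D$. ∎

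The Bernoulli equation found in [2] can be written as $(y'-By)^3=A^3y^{m+2}$, so the bound $l\le3$ is attained. For $m=2$, Eremenko's list of meromorphic solutions [3] contains all reducible solutions, with no assumption of single-valuedness.

## 9. Exact solutions of the sixth-order evolution equation

Travelling waves of $u_t+uu_x+\beta u_{xx}+\delta u_{xxxx}+\varepsilon u_{xxxxxx}=0$ satisfy

$$\varepsilon y^{(5)}+\delta y'''+\beta y'+\tfrac12y^2-C_0y+C_1=0,\qquad\varepsilon\ne0. \tag{9.1}$$

**Theorem 9.1.** *For all values of the parameters, no solution of (9.1) has order two, three or four over any differential field containing $\mathbb C$. Every nonconstant reducible solution has one of the forms*

$$y=\sum_{j=0}^5A_jY^j,\qquad Y'+Y^2=\alpha, \tag{9.2}$$

$$y=B_1+B_2R+B_3R'+B_4R^2+B_5RR',\qquad R'^2=-2R^3+aR^2+2bR+d, \tag{9.3}$$

*with constant coefficients. Any two distinct solutions that are not reducible are algebraically independent over $\mathbb C$, together with their first four derivatives.*

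*Proof.* Here $n=p=5$ and $m=2$. With $x=7-r$,

$$\Phi=x^5-5x^3+4x-30240=(x-8)(x^4+8x^3+59x^2+472x+3780).$$

Modulo 11 the quartic factor equals $(x-5)(x^3+2x^2+3x+3)$. At $x=0,\dots,10$ the cubic takes the values $3,9,3,2,1,6,1,3,7,8,1$, so it is irreducible modulo 11. The Galois group therefore contains a 3-cycle. By Lemma 2.1 the quartic has no rational root. Hence the group is transitive, and then doubly transitive, on its roots. The pair $(5,2)$ is regular, and Theorem 4.1 gives the first assertion.

As in Theorem 8.1, a nonconstant reducible solution is a function on a curve of genus zero or one, on which $D$ is holomorphic. Lemma 6.1(b) allows only one series. So $y$ has a single pole, of order five, and $D$ does not vanish there.

In genus zero, take a coordinate $Y$ with its pole at this point. Then $DY$ is quadratic in $Y$, and an affine change of $Y$ gives (9.2). In genus one, take a suitably scaled function $R$ whose only pole is a double pole at this point. The functions $1,R,R',R^2,RR'$ span all functions with a pole of order at most five there and no other pole. This gives (9.3).

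By Theorem 7.1, two dependent solutions that are not reducible are related by an affine map with constant coefficients. Substitution into (9.1) shows that this map is the identity. ∎

Formulas (9.2) and (9.3) are the two substitutions used in [2]. Theorem 9.1 shows that they exhaust the reducible solutions. The same factorization modulo 11 proves that $(5,m)$ is regular whenever $m\equiv2\pmod{11}$.

## 10. Conclusion

For a regular pair $(n,m)$, one edge of the Newton polygon determines the possible orders of all simplest equations, whatever terms lie below it. Only the first order occurs, apart from an energy relation for even $n$. For odd $n$, the search for simplest equations becomes a search within the finite-dimensional family (6.1), and the solutions that are not reducible admit only affine transformations.

Two limitations remain. Our proof of Theorem 5.1 gives no bound for the exceptional $m$, although any given pair can be tested. We also do not know whether the full conclusion of Theorem 4.1 holds for pairs that are not regular. For those we have proved only that order two is impossible and that the first-order list is finite.
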